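\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,enumerate}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lm}{\lambda/\mu}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\HG}{\mathrm{HG}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\hgt}{ht}

\title[Minimal skew tableaux from a closed formula]{Minimal skew tableaux and the Hillman--Grassl correspondence from a closed formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

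\begin{document}

\begin{abstract}
Naruse's hook-length formula counts standard tableaux of skew shape by a sum over excited diagrams. In 2023, Morales, Panova and Park gave a bijection from excited diagrams to minimal skew semistandard tableaux. They showed that it respects the local moves on both sides and that its inverse is the Hillman--Grassl map. We give a short proof of these results. We first compute the bijection in closed form, in terms of the number of times each cell has been excited. The two kinds of local moves then become one operation on a chain of partitions, and the statement about the Hillman--Grassl map becomes a count of explicit cells in a rectangle.
\end{abstract}

\maketitle

\section{Introduction}

The number $f^\lambda$ of standard Young tableaux of a straight shape $\lambda$ is given by the hook-length formula of Frame, Robinson and Thrall \cite{FRT}. For a skew shape, the single product in that formula is replaced by a positive sum of products.

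\begin{theorem}[Naruse \cite{N}; see \cite{MPP1}]
If $\lm$ has $n$ cells and $h(u)$ is the hook length of the cell $u$ in $\lambda$, then
\begin{equation}\label{eq:nhlf}\tag{NHLF}
f^{\lm}\,=\,n!\sum_{D\in\E(\lm)}\ \prod_{u\in[\lambda]\setminus D}\frac1{h(u)}.
\end{equation}
\end{theorem}

The sum runs over the \emph{excited diagrams} of $\lm$ \cite{IN,KMY,Kre}. These are produced from the diagram of $\mu$ by moves $\beta$, each of which slides one cell down its diagonal.

\subsection{Minimal skew tableaux}
Morales, Panova and Park \cite{MPPark} showed that the terms of \eqref{eq:nhlf} can also be indexed by semistandard Young tableaux (SSYT) of shape $\lm$. Their set $\SSYT_{\min}(\lm)$ of \emph{minimal SSYT} is generated from the entrywise smallest tableau by moves $\delta$. They define a map $\Phi$ on excited diagrams by transferring data from the paths of Kreiman \cite{Kre} to the border strips of Lascoux and Pragacz \cite{LP}. All these notions are recalled below.

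\begin{restatable}[Morales--Panova--Park \cite{MPPark}]{theorem}{thmBij}\label{thm:bij}
For every skew shape $\lm$, the map $\Phi$ is a bijection from $\E(\lm)$ onto $\SSYT_{\min}(\lm)$, and it intertwines the moves: $\Phi\circ\beta=\delta\circ\Phi$.
\end{restatable}

\subsection{The role of the Hillman--Grassl correspondence}
Morales, Pak and Panova \cite{MPP1} proved a $q$-analogue of \eqref{eq:nhlf} for SSYT and related it to the Hillman--Grassl map $\HG$. The lowest term contributed by an excited diagram $D$ corresponds to a $0$--$1$ array $A_D$, supported on the \emph{broken diagonals} of $D$. The minimal SSYT are exactly the tableaux behind these terms.

\begin{restatable}[Morales--Panova--Park \cite{MPPark}]{theorem}{thmHG}\label{thm:HG}
For every $D\in\E(\lm)$ we have $\HG^{-1}(A_D)=\Phi(D)$. Thus a tableau $T\in\SSYT_{\min}(\lm)$ satisfies $\HG(T)=A_D$ if and only if $\Phi^{-1}(T)=D$.
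\end{restatable}

\subsection{A closed formula}
We deduce both theorems from one formula. The \emph{depth} $\dep(u)$ of a cell $u$ of $\lambda$ is its position on its diagonal, counted from the southeast boundary of $\lambda$. Given an excited diagram $D$, let $n_t(b)$ be the number of cells in column $b$ of $\mu$ that have been moved fewer than $t$ times.

\begin{restatable}{proposition}{propFormula}\label{prop:formula}
For $D\in\E(\lm)$ and $(a,b)\in[\lm]$ we have
\[
\Phi(D)(a,b)\,=\,a-1-n_t(b),\qquad\text{where } t=\dep(a,b).
\]
\end{restatable}

This formula is implicit in the description of $\Phi^{-1}$ in \cite[\S3.4]{MPPark}, where it comes after the proof of Theorem~\ref{thm:bij} and depends on it. Our contribution is to obtain it first, from explicit coordinates for the paths and the broken diagonals, and to derive everything else from it. The only outside result we need is the classical analogue of Greene's theorem for $\HG$. As in \cite{MPPark}, it is used only for Theorem~\ref{thm:HG}.

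\section*{Outline}
Section~\ref{sec:background} collects definitions. Section~\ref{sec:minimal} proves Proposition~\ref{prop:formula} and Theorem~\ref{thm:bij}, and Section~\ref{sec:HG} proves Theorem~\ref{thm:HG}. In Section~\ref{sec:final} we recover the non-recursive description of minimal SSYT and compare our argument with earlier work.

\section{Background}\label{sec:background}

\subsection{Young diagrams and tableaux}
A \emph{cell} is a pair (row, column) of positive integers, with rows numbered from north to south. Put $e=(1,1)$. The cells $(i,j)$ of a given \emph{content} $j-i$ form a \emph{diagonal}, which we order from northwest to southeast. We write $[\lambda]$ for the Young diagram of a partition $\lambda$ and $\lambda'$ for its conjugate, and we pad partitions with zeros. Fix $\mu\subseteq\lambda$. The shape $\lm$ need not be connected.

A \emph{reverse plane partition} (RPP) is a filling of a shape by nonnegative integers that weakly increase along rows and columns. It is an SSYT if its columns increase strictly. The smallest SSYT of shape $\lm$ is $T_0(a,b)=a-1-\mu'_b$. An SSYT of shape $\lm$ is regarded as an RPP of shape $\lambda$ that vanishes on $[\mu]$.

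The depth of a cell is $\dep(u)=\#\{k\ge0\mid u+ke\in[\lambda]\}$. It drops by $0$ or $1$ at each step south or east.

\subsection{Excited diagrams and broken diagonals}
A cell $v$ of a set $D\subseteq[\lambda]$ is \emph{active} if $v+(0,1)$, $v+(1,0)$ and $v+e$ all lie in $[\lambda]\setminus D$. An \emph{excited move} $\beta$ replaces an active cell $v$ by $v+e$. The sets that can be reached from $[\mu]$ in this way form $\E(\lm)$.

The set $\Br(D)$ of cells on the \emph{broken diagonals} of $D$ is defined recursively \cite[\S7]{MPP1}. For $D=[\mu]$ it consists of the cells of $[\lm]$ with content $\mu_s-s$ for some $1\le s<\ell(\lambda)$. When $v$ moves to $v+e$, the cell $v+e$ of $\Br(D)$ is replaced by $v+(1,0)$. The array $A_D$ of shape $\lambda$ is the indicator function of $\Br(D)$.

\subsection{The Lascoux--Pragacz and Kreiman decompositions}
For $t\ge1$, let $\Theta_t$ be the set of cells of $[\lm]$ of depth $t$. This is the outer border strip of $\lambda$, slid $t-1$ steps northwest and intersected with $[\lm]$. Its connected components are the \emph{Lascoux--Pragacz strips} of \emph{level} $t$. We read a strip as a path with north and east steps. The part of $\Theta_t$ in column $b$ is the \emph{segment} $\Theta_t(b)$. If a strip $\theta$ ends in row $r$, we put $\hgt_\theta(a)=a-r$.

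Call every cell outside $D$ a \emph{hole}, whether or not it lies in $[\lambda]$. Let $\Gamma_t(D)$ consist of the $t$th hole on each diagonal. The \emph{Kreiman paths} of $D$ of level $t$ are the maximal pieces of $\Gamma_t(D)\cap[\lambda]$ that occupy consecutive diagonals. These are the paths used in \cite{MPPark}. Indeed, for $D=[\mu]$ they come from sliding the inner border strip $t-1$ steps southeast, and an excited move replaces the hole $v+e$ by the hole $v$ (a \emph{ladder move}) without changing its rank on the diagonal.

Both $\Theta_t$ and $\Gamma_t(D)\cap[\lambda]$ occupy exactly the diagonals containing at least $t$ cells of $[\lm]$. So every strip has a \emph{partner}, the Kreiman path of the same level on the same diagonals. Partners are denoted $\theta_i$ and $\gamma_i(D)$ in \cite{MPPark}.

\subsection{The Hillman--Grassl correspondence}
Let $P$ be a nonzero RPP of shape $\lambda$. Start at the bottom of its leftmost nonzero column. Step north if the entry above equals the current one, and east otherwise, for as long as this stays in $[\lambda]$. Subtract $1$ along the path, and record the cell in the row where the path ends and the column where it starts. Repeat until all entries are zero. The array $\HG(P)$ counts how often each cell was recorded. The map $\HG$ is a bijection from RPPs to nonnegative integer arrays of shape $\lambda$; see \cite{HG} or \cite[\S7.22]{EC2}.

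An \emph{ascending chain} is a set of cells that can be listed with weakly decreasing rows and weakly increasing columns. We need the following result only for $0$--$1$ arrays.

\begin{theorem}[{\cite{HG}, \cite[\S3]{G}; see \cite[\S5]{MPP1}}]\label{thm:greene}
Let $A$ be a $0$--$1$ array of shape $\lambda$, let $P=\HG^{-1}(A)$, and let $(i,j)$ be a cell of depth $1$. For $1\le k\le\min(i,j)$, the sum
\[
\sum_{t=1}^kP(i-t+1,\,j-t+1)
\]
is the largest number of $1$s of $A$ in the rectangle $[1,i]\times[1,j]$ that can be covered by $k$ ascending chains.
\end{theorem}

\section{Minimal semistandard tableaux}\label{sec:minimal}

In this section we recall the constructions of \cite[\S3]{MPPark}, compute $\Phi$, and show that it is a bijection.

\subsection{The moves \texorpdfstring{$\delta$}{delta} and the map \texorpdfstring{$\Phi$}{Phi}}

\begin{definition}[the move $\delta$]\label{def:delta}
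Let $T$ be an SSYT of shape $\lm$. Let $\Theta_t(b)$ be a nonempty segment of a strip $\theta$, with top cell $(a,b)$ and bottom cell $(a',b)$. The move $\delta_{t,b}$ adds $1$ to every entry of this segment. It is \emph{allowed} when
\begin{enumerate}[(i)]
\item $T(a,b)<\hgt_\theta(a)$,
\item $T(a,b)<T(a,b+1)$,
\item $T(a',b)<T(a'+1,b)-1$,
\end{enumerate}
where a condition that mentions a cell outside $[\lambda]$ is omitted. The tableaux that can be reached from $T_0$ by allowed moves form $\SSYT_{\min}(\lm)$.
\end{definition}

\begin{definition}[the map $\Phi$]\label{def:Phi}
For $D\in\E(\lm)$, the filling $\Phi(D)$ of $[\lm]$ is built one strip at a time. Let $\theta$ be a strip with partner $\gamma$, and let $m_j$ count the cells of $\Br(D)$ in the $j$th column of $\gamma$ from the left. Put $m_1$ in the first cell of $\theta$. Walking along $\theta$, lower the entry by $1$ at each north step, and raise it by $m_j$ at the east step into the $j$th column of $\theta$.
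\end{definition}

\subsection{A closed formula for \texorpdfstring{$\Phi$}{Phi}}
Let $D\in\E(\lm)$. For $u\in[\mu]$, let $\pi(u)$ be the number of times $u$ has moved, so that $D=\{u+\pi(u)e\mid u\in[\mu]\}$. Cells on a diagonal never pass each other, so $\pi$ depends only on $D$. For $t\ge0$ put
\[
\nu^t=\{u\in[\mu]\mid\pi(u)<t\},\qquad\text{so that}\qquad \varnothing=\nu^0\subseteq\nu^1\subseteq\cdots\subseteq[\mu].
\]
Then $n_t(b)$ is the number of cells in column $b$ of $\nu^t$.

\propFormula*

The proof uses two lemmas. An excited move has \emph{type} $(t,b)$ if it is the $t$th move of a cell from column $b$ of $[\mu]$. We call a pair $(t,b)$ of positive integers \emph{open} if $(\mu'_b+t,\,b+t)\in[\lambda]$.

\begin{lemma}\label{lem:moves}
Let $D\in\E(\lm)$.
\begin{enumerate}[(a)]
\item The array $\pi$ is an RPP, so every $\nu^t$ is a Young diagram. The cell $v=u+\pi(u)e$ is active if and only if $v+e\in[\lambda]$ and raising $\pi(u)$ by $1$ leaves an RPP.
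\item The diagram $D$ admits a move of type $(t,b)$ if and only if
\begin{equation}\label{eq:star}
(t,b)\text{ is open},\qquad n_t(b)>n_t(b+1),\qquad n_t(b)>n_{t-1}(b).
\end{equation}
This move is unique, and we denote it by $\beta_{t,b}$. Its only effect on the chain $(\nu^0,\nu^1,\ldots)$ is to remove the corner $(n_t(b),b)$ from $\nu^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\pi$ is an RPP, as it is for $D=[\mu]$. Let $f\in\{(0,1),(1,0),e\}$. A cell $w\in[\mu]$ lands on $v+f$ exactly when $w=u+f+ke$ and $\pi(w)=\pi(u)-k$ for some integer $k$. If $k>0$ then $w$ is weakly southeast of $u$, and if $k<0$ it is weakly northwest of $u$. Both cases contradict the monotonicity of $\pi$. Hence $v+f\in D$ if and only if $u+f\in[\mu]$ and $\pi(u+f)=\pi(u)$. This gives the criterion for $v$ to be active, and the criterion shows that $\pi$ remains an RPP after each move.

(b) By (a), the moving cell must come from $u=(n_t(b),b)$. The third condition in \eqref{eq:star} says that this cell exists and has $\pi(u)=t-1$. The second says that $\pi(u)$ can then be raised. It remains to see that $u+te\in[\lambda]$ if and only if $(t,b)$ is open. If $u=(\mu'_b,b)$, this is the definition. Otherwise $(\mu'_b,b)$ has already moved at least $t$ times, and both statements are true.
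\end{proof}

For a Young diagram $\nu$ with row lengths $\nu_s$, let $\partial\nu$ consist of the first cell outside $\nu$ on each diagonal. This is the infinite path with north and east steps that runs along the outside of $\nu$. Its top cell in column $b$ is in row $\nu'_b+1$, and its north steps start at the cells $(s+1,\nu_s+1)$ for $s\ge1$.

\begin{lemma}\label{lem:paths}
Let $D\in\E(\lm)$, and put $p(s,t)=(s+t,\ \nu^t_s+t)$ for $s,t\ge1$.
\begin{enumerate}[(a)]
\item We have $\Gamma_t(D)=\partial\nu^t+(t-1)e$. In particular, the north steps of this path start at the cells $p(s,t)$ for $s\ge1$, and all the cells $p(s,t)$ are distinct.
\item The set $\Br(D)$ consists of the cells $p(s,t)$ that lie in $[\lambda]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w\in\partial\nu^t$ have $m$ cells before it on its diagonal. These $m$ cells lie in $\nu^t$, so they land before $w+(t-1)e$. Any other cell of $[\mu]$ on this diagonal starts at or after $w$ and moves at least $t$ times, so it lands after $w+(t-1)e$. Thus $w+(t-1)e$ is a hole, and exactly $t-1$ of the $m+t-1$ cells before it are holes.

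(b) For $D=[\mu]$, the cells $p(s,1),p(s,2),\ldots$ are the cells of content $\mu_s-s$ outside $[\mu]$, and they miss $[\lambda]$ when $s\ge\ell(\lambda)$. Now let $(s,b)\in[\mu]$ make its $t$th move, from $v$ to $v+e$. By Lemma~\ref{lem:moves}(b), the only change is that $\nu^t_s$ drops from $b$ to $b-1$. So $p(s,t)$ goes from $v+e$ to $v+(1,0)$, which is the rule defining $\Br(D)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Let $(a,b)$ lie in the $j$th column of a strip $\theta$ of level $t$ that starts in row $a_0$, and let $\gamma$ be its partner. By Definition~\ref{def:Phi},
\[
\Phi(D)(a,b)=(m_1+\cdots+m_j)-(a_0-a).
\]
The path $\Gamma_t(D)$ can enter $[\lambda]$ only by a north step and leave it only by an east step. Hence both endpoints of $\gamma$ have depth $1$, so they are the endpoints of $\theta$ translated by $(t-1)e$. In particular $\gamma$ starts in row $a_0+t-1$, and its $j$th column is column $b+t-1$. By Lemma~\ref{lem:paths}, its top cell in that column is in row $n_t(b)+t$, and $m_1+\cdots+m_j$ is the number of north steps it takes to get there. This number is $a_0-1-n_t(b)$, which gives the formula.
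\end{proof}

\begin{example}\label{ex:running}
Take $\lm=55552/21$ and $D=\{(2,2),(2,3),(4,3)\}$, as in \cite[\S3.4]{MPPark}. Then $\pi(1,1)=\pi(1,2)=1$ and $\pi(2,1)=2$, so $\nu^1=\varnothing$, $\nu^2=(2)$ and $\nu^3=(2,1)$. The first array shows $D$ as bullets and the level of each hole, with $\Br(D)$ underlined. The second shows the depths, and the third is $\Phi(D)$.
\[
\begin{matrix}
1&1&1&1&1\\
\underline1&\bullet&\bullet&2&2\\
\underline1&2&2&\underline2&3\\
\underline1&\underline2&\bullet&3&\underline3\\
\underline1&\underline2
\end{matrix}
\qquad\qquad
\begin{matrix}
4&4&3&2&1\\ 3&3&3&2&1\\ 2&2&2&2&1\\ 2&1&1&1&1\\ 1&1
\end{matrix}
\qquad\qquad
\begin{matrix}
\cdot&\cdot&0&0&0\\ \cdot&0&1&1&1\\ 1&1&2&2&2\\ 2&3&3&3&3\\ 4&4
\end{matrix}
\]
\end{example}

\subsection{The bijection between excited diagrams and minimal SSYT}

\thmBij*

We first read off the open pairs from the strips.

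\begin{lemma}\label{lem:open}
A strip of level $t$ steps east from column $b$ if and only if $(t,b)$ is open. If $(t,b)$ is not open, then $n_t(b)=\mu'_b$ for every $D$, and either $\Theta_t(b)$ is empty or its strip ends at $(\mu'_b+1,b)$.
\end{lemma}

\begin{proof}
The cells $(a,b)$ and $(a,b+1)$ both have depth $t$ exactly when $a+t-1=\lambda'_{b+t}$. They both avoid $[\mu]$ exactly when $a>\mu'_b$. This proves the first claim. Now suppose that $(\mu'_b+t,b+t)\notin[\lambda]$. The bottom cell of column $b$ of $[\mu]$, if there is one, cannot move $t$ times, so $n_t(b)=\mu'_b$. Moreover, column $b$ of $[\lm]$ has no cell of depth greater than $t$. So $\Theta_t(b)$, if nonempty, reaches the top of that column.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
Let $T=\Phi(D)$. We use Proposition~\ref{prop:formula} throughout. The number $n_t(b)$ is at most $\mu'_b$, weakly increases with $t$, and weakly decreases with $b$. Since depth weakly decreases along rows and columns, $T$ is an SSYT.

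The tableau $T$ determines $n_t(b)$ when $\Theta_t(b)$ is nonempty, and otherwise $n_t(b)=\mu'_b$ by Lemma~\ref{lem:open}. So $T$ determines every $\nu^t$, and hence $D$. Thus $\Phi$ is injective.

We claim that $\delta_{t,b}$ is allowed on $T$ if and only if \eqref{eq:star} holds. If $(t,b)$ is not open, then $\Theta_t(b)$ is empty or its top cell has height $0$, so the move is not allowed. Let $(t,b)$ be open, and use the notation of Definition~\ref{def:delta}. The strip $\theta$ steps east from $(a,b)$ and ends in some column $c>b$. The pair $(t,c)$ is not open, so Lemma~\ref{lem:open} gives
\begin{equation}\label{eq:height}
\hgt_\theta(a)=a-1-\mu'_c=a-1-n_t(c).
\end{equation}
The cells $(a,b+1)$ and $(a'+1,b)$ have depths $t$ and $t-1$. The three conditions of Definition~\ref{def:delta} therefore read
\[
\text{(i) }\ n_t(b)>n_t(c),\qquad \text{(ii) }\ n_t(b)>n_t(b+1),\qquad \text{(iii) }\ n_t(b)>n_{t-1}(b).
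\]
Here (i) follows from (ii). For $t=1$ condition (iii) is omitted, but it then also follows from (ii), because $n_0(b)=0$. This proves the claim.

By Lemma~\ref{lem:moves}(b), the move $\beta_{t,b}$ applies to $D$ exactly when $\delta_{t,b}$ is allowed on $\Phi(D)$. It lowers $n_t(b)$ by $1$, which adds $1$ to the entries on $\Theta_t(b)$. Hence
\[
\Phi(\beta_{t,b}(D))=\delta_{t,b}(\Phi(D)).
\]
Finally, $\Phi([\mu])=T_0$. So sequences of moves from $[\mu]$ correspond, step by step and in both directions, to sequences of allowed moves from $T_0$. The image of $\Phi$ is therefore $\SSYT_{\min}(\lm)$.
\end{proof}

\begin{remark}
This matching of moves is the one in \cite[\S3.2]{MPPark}. The Kreiman path changed by $\beta_{t,b}$ has level $t$ and meets column $b+t-1$, so its partner is the strip containing $\Theta_t(b)$.
\end{remark}

\section{The Hillman--Grassl map on minimal skew tableaux}\label{sec:HG}

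In this section we apply Theorem~\ref{thm:greene} to the cells $p(s,t)=(s+t,\nu^t_s+t)$.

\thmHG*

\begin{proof}
Let $P=\HG^{-1}(A_D)$, and fix a cell $(i,j)$ of depth $1$. By Lemma~\ref{lem:paths}, the $1$s of $A_D$ in the rectangle $R=[1,i]\times[1,j]$ are the cells $p(s,t)$ that lie in $R$. Put
\[
S_t=\{s\ge1\mid p(s,t)\in R\}.
\]
Since $\nu^t\subseteq\nu^{t+1}$, both coordinates of $p(s,t)$ increase strictly with $t$. Hence $S_1\supseteq S_2\supseteq\cdots$, and an ascending chain contains at most one cell $p(s,t)$ for each $s$. So the number of $1$s in $R$ covered by $k$ ascending chains is at most
\[
\sum_{s\ge1}\min\bigl(k,\ \#\{t\mid s\in S_t\}\bigr)=|S_1|+\cdots+|S_k|.
\]
This bound is attained by the ascending chains $\{p(s,t)\mid s\in S_t\}\subseteq\Gamma_t(D)$ for $t=1,\ldots,k$. By Theorem~\ref{thm:greene}, the entry of $P$ in the cell $(a,b)=(i-t+1,j-t+1)$ of depth $t$ is
\[
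P(a,b)=|S_t|=\#\{s\mid 1\le s<a,\ \nu^t_s<b\}.
\]
This counts the cells above $(a,b)$ in its column that are not in $\nu^t$. If $(a,b)\in[\lm]$, the count is $a-1-n_t(b)=\Phi(D)(a,b)$. If $(a,b)\in[\mu]$, then $(a,b)\in\nu^t$, because a cell of depth $t$ cannot move $t$ times, and the count is $0$. Thus $P=\Phi(D)$. The last assertion follows because $\HG$ and $\Phi$ are bijections.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, take $(i,j)=(4,3)$. Then $S_1=\{1,2,3\}$, $S_2=\{2\}$ and $S_3=\varnothing$. Their sizes $3,1,0$ are the entries of $\Phi(D)$ at $(4,3)$, $(3,2)$ and $(2,1)$.
\end{example}

\section{Final remarks}\label{sec:final}

\subsection{The non-recursive characterization}
The formula also yields the second description of minimal SSYT given by Morales, Panova and Park. It was not needed above.

\begin{corollary}[{\cite[\S3.3]{MPPark}}]
An SSYT $T$ of shape $\lm$ is minimal if and only if the entries of each segment are consecutive and $T(a,b)\le\hgt_\theta(a)$ for each cell $(a,b)$ of each strip $\theta$.
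\end{corollary}

\begin{proof}
Each $\Phi(D)$ has these properties, by Proposition~\ref{prop:formula} and \eqref{eq:height}. Conversely, given such a $T$, define $n_t(b)$ to be the common value of $a-1-T(a,b)$ on $\Theta_t(b)$, or $\mu'_b$ if this segment is empty. Column strictness gives $n_t(b)\le n_{t+1}(b)\le\mu'_b$. If $(t,b)$ is open, the row inequality across the east step gives $n_t(b)\ge n_t(b+1)$. If it is not, Lemma~\ref{lem:open} and the height bound give $n_t(b)=\mu'_b$, and the same inequality follows. Also $n_t(b)=0$ for large $b$, and $n_t(b)=\mu'_b$ for large $t$.

So the $n_t(b)$ are the column lengths of the sets $\{\pi<t\}$ for an RPP $\pi$ of shape $\mu$. If $\pi(i,b)=t\ge1$, then $n_t(b)<\mu'_b$, so $(t,b)$ is open and $(i+t,b+t)\in[\lambda]$. We can reduce $\pi$ to zero through RPPs by repeatedly lowering a northwesternmost positive entry. By Lemma~\ref{lem:moves}(a), the reversed steps are excited moves. They lead to a diagram $D$ with $\Phi(D)=T$.
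\end{proof}

\subsection{Comparison with earlier work}
Adding $i$ to row $i$ of $\pi$ gives the flagged tableau of $D$ studied in \cite{Kre,KMY}, and Lemma~\ref{lem:moves}(a) is known in that language \cite[Prop.~3.6]{MPP1}. Lemma~\ref{lem:paths}(a) is an explicit form of the standard passage from a plane partition to non-intersecting paths; for excited diagrams see \cite{Kre} and \cite[\S2.2]{PP}. The idea of bounding ascending chains from above by the broken diagonals and from below by the Kreiman paths is taken from \cite[\S6.1]{MPPark}, which builds on \cite[\S7]{MPP1}.

The proof of Theorem~\ref{thm:bij} in \cite{MPPark} begins with a series of results comparing the two decompositions. It then computes $\Phi([\mu])$ by peeling off strips, and proves semistandardness by an induction that follows adjacent strips back through earlier moves. Here the comparison is one observation about endpoints, and the other two steps are read off from Proposition~\ref{prop:formula}. The criterion \eqref{eq:star} also makes explicit why every move $\delta$ comes from a move $\beta$, which is what surjectivity requires. For Theorem~\ref{thm:HG}, a separate lemma in \cite{MPPark} matches the counts in rectangles with the entries of $\Phi(D)$. With the coordinates $p(s,t)$, this is just the pair of inequalities $s<a$ and $\nu^t_s<b$.

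\end{document}
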